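# Sharp Feedback Thresholds for MIMO Broadcast Channels with Many Users

Claude

*Autonomous unpublished manuscript*

## Abstract

A Base Station (BS) with $M$ antennas and power $P$ serves $N\to\infty$ users with $K\le M$ antennas each. We determine how much feedback is needed for the gap to the sum-rate capacity to vanish. For fixed SNR, Bayesteh and Khandani placed the number of reporting users between $\ln\ln\ln N$ and $M\ln\ln\ln N$. We show that the exact threshold, in users and in bits, is $\ln\ln\ln N+(\lceil M/K\rceil-1)\ln\ln\ln\ln N+\omega(1)$, and we compute the limiting gap inside the critical window. For $K=M$, this threshold holds however fast the SNR grows. For $K<M$, it holds with $\ln\ln N$ replaced by $\ln(P\ln N)$, as long as $\ln P=o(\ln N)$. Once $\ln P=\Omega(\ln N)$, the minimum jumps to $(1+o(1))M(M-K)\log_2P$ bits. The lower bounds allow arbitrary quantizers and arbitrary codes within a frame.

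## I. INTRODUCTION

In a MIMO Broadcast Channel (MIMO-BC) with many users, Channel State Information (CSI) lets the BS separate $M$ streams and send them to users whose gains are close to $\ln N$. Random Beam-Forming [2] obtains both benefits from short reports, and thresholding [3] keeps most users silent.

Bayesteh and Khandani [1] asked for the least total feedback that makes the gap to the sum-rate capacity tend to zero. For fixed SNR, they showed that $\ln\ln\ln N+\omega(1)$ reporting users are necessary and $M\ln\ln\ln N+\omega(1)$ are sufficient. For $K<M$ and $\ln P=\omega(\ln N)$, their lower and upper bounds on the number of bits grow as $\log P$, with coefficients $(M-K)(M+K-1)/2$ and $M(M-1)$. When $\ln P$ is a small multiple of $\ln N$, the two bounds have different orders. Their high-SNR lower bound assumes Gaussian signaling with Dirty-Paper Coding (DPC).

Other work on large networks studies particular transmission schemes. Reference [4] uses one-bit reports on preassigned beams, and [5] imposes a sum feedback constraint. Reference [6] finds the fraction of the multiuser diversity retained by a constant load, and [7] optimizes the thresholds. To our knowledge, the gaps in [1] have remained open.

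For a fixed number of users, $(M-1)\log_2P$ bits per user suffice for the full multiplexing gain [8], and antenna combining lowers the slope to $M-K$ [9]. Reference [10] gives a converse for DPC with random quantizers. Converses for arbitrary codes appear in [11], [12], [13]. They tolerate an error of $o(\ln P)$ per user, which is too large when $N$ grows and the gap must vanish.

Two questions therefore remain: i) What is the exact threshold at fixed SNR? ii) How does it change with the SNR, if the BS may use any code? Theorem 1 answers the first, and Theorems 2 and 3 answer the second.

Our schemes extend the preassigned beams of [4] by giving each user its own target matrix, so that one bit describes a whole channel. At very high SNR we add polling, as in [1], and antenna combining [9]. Our converses give the same message to several copies of a receiver, as in [11], [12], and use the submodularity of the entropy of sums [14]. The proof of Theorem 3 also selects one good scale out of many, a device familiar from projection theorems such as [15].

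Section II describes the model, Section III contains the results and their proofs, and Section IV concludes.

Rates are in nats. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $|\cdot|$ for the determinant of a matrix, $\preceq$ for the semidefinite order, and $x^+=\max(x,0)$. The positive constants $c,C$ do not depend on $N$, $P$ or the strategy, and may change from line to line. Throughout, $N$ is large.

## II. SYSTEM MODEL

User $k$ knows its channel $H_k\in\mathbb C^{K\times M}$ and receives

$$y_k=H_kx+n_k,\qquad n_k\sim\mathcal{CN}(0,I). \tag{1}$$

The channel entries are i.i.d. $\mathcal{CN}(0,1)$ and stay constant over a long frame. The numbers $M,K$ are fixed, and $P=P(N)$ is bounded away from zero.

Feedback takes at most $\ell$ rounds, where $\ell$ is fixed. In the first round, each user sends a binary string determined by its channel. Users whose strings are nonempty are *active*. In later rounds, the BS may poll active users, whose answers depend on their own channels and on everything sent so far. As in [1], silence and the sender's identity are free. Different users may follow different rules, and random codebooks are drawn once and then fixed.

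Let $f$ be the feedback transcript and $b_k$ the number of bits sent by user $k$. Let $F=\mathbb E\sum_kb_k$, and let $\mathcal N\le F$ be the average number of active users.

Given $f$, the BS chooses a length $n$ and maps independent messages $W_1,\dots,W_N$, in any way, to an input $X\in\mathbb C^{M\times n}$. Its power $P_f=\mathbb E\{\|X\|^2\mid f\}/n$ must satisfy $\mathbb EP_f\le P$. The sum-rate is

$$\mathcal R=\mathbb E\Big\{\frac1n\sum_kI(W_k;Y_k\mid H_k,f)\Big\}. \tag{2}$$

By Fano's inequality, this bounds the throughput of every frame-by-frame code. Our schemes use only Gaussian signals and linear processing.

Let $\mathcal R_{\rm Opt}$ be the largest sum-rate with perfect CSI. The *gap* is $\Gamma=\mathcal R_{\rm Opt}-\mathcal R$. We use

$$\mathcal R_{\rm Opt}=\mathcal R^*+o(1),\qquad \mathcal R^*=M\ln\frac{P\ln N}{M}. \tag{3}$$

This is known for fixed $P$ [2]. For general $P(N)$, the upper bound follows from Lemma 1, and the lower bound from our two schemes, whose rates are computed directly against $\mathcal R^*$.

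## III. ASYMPTOTIC ANALYSIS

Define

$$q=\lceil M/K\rceil,\qquad \tau(L)=\ln L+(q-1)\ln\ln L,\qquad \kappa=\frac{M-(q-1)K}{(q-1)!}.$$

### A. Bounds that hold for every code

*Poisson estimates.* Let $\varphi(\lambda)=\mathbb E(M-KJ)^+$, where $J$ is Poisson with mean $\lambda$. This function decreases, and $\varphi(\lambda)\sim\kappa\lambda^{q-1}e^{-\lambda}$. Hence, for fixed $x$ and $L\to\infty$,

$$L\,\varphi\big(\tau(L)+x+o(1)\big)\to\kappa e^{-x}. \tag{4}$$

A Bernoulli variable of mean $u$ is stochastically smaller than a Poisson variable of mean $u/(1-u)$. So a sum of independent indicators, with means at most $p$ and total mean at most $\lambda$, is stochastically smaller than a Poisson variable of mean $\lambda/(1-p)$.

*Cells.* Each string depends only on its sender's channel and on earlier strings. A transcript therefore corresponds to a product event $\bigcap_k\{H_k\in E_k\}$. We call $E_k$ the *cell* of user $k$ and denote its probability by $\pi_k$. Once the other channels are fixed, the cell is determined by the $\ell$ strings of user $k$. Counting these strings gives

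$$\Pr\{\pi_k\le x,\ b_k\le\beta\}\le x(\beta+1)^\ell2^\beta. \tag{5}$$

The same bound holds conditionally on the first round, if $\pi_k$ is divided by the probability of the first-round cell and only later bits are counted.

*Truncation.* Let $g_0=\ln N+KM\ln\ln N$. In the converses, we evaluate (2) after scaling every channel with $\|H\|^2>g_0$ down to $\|H\|^2=g_0$. This amounts to raising the noise variance to $x=\|H\|^2/g_0$. If $Y'$ is the noisier output, then

$$I(W_k;Y)-I(W_k;Y')\le I(X;Y)-I(X;Y')\le nK\ln x.$$

Since $\Pr\{\|H\|^2>y\}=O(y^{KM-1}e^{-y})$, the total rate loss is $O(Ng_0^{KM-2}e^{-g_0})=o(1)$.

*A reference receiver.* Fix $f$. From now on, entropies and mutual informations are conditioned on $f$ and divided by $n$. Put

$$g=(1+t)g_0,\qquad Q=1+gP/M,\qquad Q_f=1+gP_f/M,$$

where $t=0$ except in Theorem 3. Let $Z_B$ denote fresh noise with i.i.d. $\mathcal{CN}(0,B)$ columns, and let $U=\sqrt g\,X+Z_I$. The output $Y_H$ of a channel $H$ is a degraded version of $U+Z_B$ whenever

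$$H(I+B)H^H\preceq gI. \tag{6}$$

To see this, multiply $U+Z_B$ by $H/\sqrt g$ and add the missing noise.

Let $R_f=\sum_k\mathbb E\{I(W_k;Y_H)\mid H\in E_k\}$, and define the *local gap*

$$\delta=M\ln Q+M(Q_f/Q-1)-R_f.$$

The power constraint gives

$$\mathbb E\delta\le\mathcal R^*-\mathcal R+Mt+o(1). \tag{7}$$

Finally, define

$$\begin{aligned}
\varepsilon_k(H)&=I(W_k;U)-I(W_k;Y_H),& \bar\varepsilon_k&=\mathbb E\{\varepsilon_k(H)\mid H\in E_k\},\\
e_k(B)&=I(W_k;U)-I(W_k;U+Z_B),& \psi(B)&=h(U+Z_B)-h(U).
\end{aligned}$$

By data processing, $\varepsilon_k$ and $e_k$ are nonnegative, $e_k$ is nondecreasing, and (6) implies $e_k(B)\le\varepsilon_k(H)$.

**Lemma 1** *For positive semidefinite $A,B,B_0,\dots,B_M$:*

*(a) $\sum_kI(W_k;U+Z_B)\le R_f+\delta+\mathrm{Tr}(B)/Q-\ln|I+B|$.*

*(b) $0\le\sum_k\bar\varepsilon_k\le\delta$, $\ \psi(B)\le\delta+\mathrm{Tr}(B)/Q$, and $Q_f/Q\le2+2\delta$.*

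*(c) $\ln|I+B|\le\delta+\sum_ke_k(B)+\mathrm{Tr}(B)/Q$.*

*(d) The increment $\psi(B+A)-\psi(B)$ is nonnegative and nonincreasing in $B$, and*

$$e_k\Big(B_0+\sum_{i=1}^MB_i\Big)\le\sum_{i=1}^M\big[e_k(B_0+B_i)+\psi(B_0+B_i)-\psi(B_0)\big].$$

**Proof -** Let $h^*=M\ln(\pi e)+R_f+\delta$. Comparison with the $\mathcal{CN}(0,QI)$ density gives $h(U+Z_B)\le h^*+\mathrm{Tr}(B)/Q$. The messages are independent, so

$$\sum_kI(W_k;U+Z_B)\le I(X;U+Z_B)=h(U+Z_B)-\ln|\pi e(I+B)|.$$

This proves (a). Part (c) follows because $\sum_kI(W_k;U)\ge R_f$.

Put $D=h^*-h(U)\ge0$. The last display with $B=0$ gives $D+\sum_k\bar\varepsilon_k\le\delta$. Also $\psi(B)\le D+\mathrm{Tr}(B)/Q$. Writing $x=Q_f/Q$ and using $h(U)\le M\ln(\pi eQ_f)$, we get $D\ge M(x-1-\ln x)\ge M(x/2-1)$. This proves (b).

The increment in (d) equals $I(Z_A;U+Z_B+Z_A)$, so the first claim is data processing. The same claim holds for

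$$\psi_k(B)=h(U+Z_B\mid W_k)-h(U\mid W_k)=\psi(B)+e_k(B).$$

Therefore $\psi_k(B_0+\sum_iB_i)\le\psi_k(B_0)+\sum_i[\psi_k(B_0+B_i)-\psi_k(B_0)]$. Subtract $\psi(B_0+\sum_iB_i)\ge\psi(B_0)$ and use $e_k(B_0)\ge0$. ∎

The lemma also applies with perfect CSI. Thus $\delta\ge0$ and (7) give the upper bound in (3).

### B. Fixed SNR, and the case $K=M$

**Theorem 1** *Assume that $\ln P=o(\ln\ln N)$ or that $K=M$. For every constant $x$, the smallest gap among strategies with $F\le\tau(\ln\ln N)+x$ converges to $\kappa e^{-x}$. In particular, the necessary and sufficient amount of feedback for $\Gamma\to0$ is*

$$\ln\ln\ln N+(q-1)\ln\ln\ln\ln N+\omega(1).$$

*The same holds with $\mathcal N$ in place of $F$. One round of one-bit reports is enough.*

**Proof -** *Necessary Condition-* Let $\theta=\ln\ln N$ and $w=g/\theta-1$. Call a user *strong* if $\|H_k\|^2>\theta$. This has probability $p=(\ln N)^{-1+o(1)}$.

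Mark a user if it is active, or if its probability of being active exceeds $1/2$. Let $J$ count the strong marked users. It is a sum of independent indicators with means at most $p$, and $\mathbb EJ\le\mathcal N$.

Given $f$, an unmarked user is strong with probability at most $2p$. Since $R_f$ depends only on the marginal laws, we may couple the unmarked channels so that none is strong outside one event of probability $2p$, independent of the marked channels.

On that event, put $B=0$. Otherwise, let $B$ be $w$ times the projection onto the common null space of the $J$ strong marked channels. In both cases every channel satisfies (6). Lemma 1(a) then gives

$$\sum_kI(W_k;Y_{H_k})\le R_f+\delta+Mw/Q-\ln|I+B|.$$

The left side has conditional mean $R_f$, and $w/Q\to0$. Hence $\mathbb E\delta\ge(1-2p)\ln(1+w)\,\mathbb E(M-KJ)^+-o(1)$. By (7) and Poisson domination, for all $K$ and $P$,

$$\Gamma\ge(1-o(1))\,\varphi\Big(\frac{\mathcal N}{1-p}\Big)\ln\ln N-o(1). \tag{8}$$

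Now apply (4), noting that $p\,\tau(\ln\ln N)\to0$.

*Sufficient Condition-* The following scheme works whenever $K=M$ or $\ln P=o(\ln N)$. Take $\lambda\to\infty$ with $\lambda\le2\ln\ln N$. Let

$$\Lambda=\mathrm{Diag}(\sqrt{a_1},\dots,\sqrt{a_K}),\qquad a_2=\dots=a_K=(\ln N)/\lambda.$$

Give user $k$ the target $T_k=\Lambda V_k$, where the $V_k$ are independent, uniformly distributed $K\times M$ matrices with orthonormal rows. User $k$ sends one bit if $\|H_k-T_k\|\le\rho$. Here $\rho^2=1/(P\ln N)$ for $K<M$, and $\rho=1$ for $K=M$.

The probability of reporting does not depend on $V_k$. For $a_1=O(\ln N)$, it equals $\rho^{2KM}\exp(-\sum_ia_i+O(\sqrt{\ln N}))$. By continuity, some $a_1=(1+o(1))\ln N$ makes it exactly $\lambda/N$. Then $F=\mathcal N=\lambda$, and the number $J$ of active users is binomial and independent of the $V_k$.

The BS selects $\min(M,KJ)$ rows $v_i$ from the matrices $V_k$ of the active users. For each selected row, it takes the unit beam $\Phi_i$ that maximizes $c_i=|v_i\Phi_i|^2$ subject to $v_j\Phi_i=0$ for $j\ne i$. It sends $x=\sum_i\Phi_ix_i$ with independent $x_i\sim\mathcal{CN}(0,P/M)$.

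If the receiver can estimate $v_ix$ with mean square error $\sigma^2$, the Gaussian entropy bound shows that stream $i$ has rate at least

$$\ln\frac{Pc_i}{M\sigma^2}. \tag{9}$$

For the $j$th row of $V_k$, we can achieve $\sigma^2\le(1+o(1))/a_j$:

- If $K<M$, the receiver divides the output of antenna $j$ by $\sqrt{a_j}$. The error is at most $(1+P\rho^2)/a_j$.
- If $K=M$, it forms $v_iH_k^{-1}y_k$. The bound follows from $H_k^{-1}=T_k^{-1}(I+(H_k-T_k)T_k^{-1})^{-1}$ and $\|T_k^{-1}\|\to0$.

For any selection made by index alone, $\mathbb E\ln(1/c_i)\le C$. Indeed, given the other selected rows, $v_i$ is uniform on the unit sphere of a subspace that contains a unit vector orthogonal to all of them.

If $J\ge M$, the BS selects the first rows of the $M$ users that minimize $\sum_i\ln(1/c_i)$. By dominated convergence, the mean of this minimum tends to zero as $J\to\infty$. These frames therefore contribute $o(1)$ to $\mathcal R^*-\mathcal R$.

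If $J<M$, it selects rows by index. If $J=0$ and $K=M$, it sends $M$ equal-power streams to user 1, at an average rate of at least $M\ln P-C$. Put $L=\ln(P\ln N)$ for $K<M$, and $L=\ln\ln N$ for $K=M$. By (9), the mean loss given $J<M$ is at most $(M-KJ)^+L+M\ln\lambda+C$.

Since $\Pr\{J<M\}\ln\lambda\to0$ and $\lambda^2/N\to0$, we obtain

$$\mathcal R^*-\mathcal R\le(1+o(1))\,\varphi(\lambda)L+o(1). \tag{10}$$

Some fixed choice of the $V_k$ does as well as this average. Under the assumptions of the theorem $L\sim\ln\ln N$, so (4) completes the proof. ∎

*Remark 1-* The factor $M$ in [1, Theorem 3] is the cost of waiting for a report on each of $M$ fixed beams. With individual targets, any $q$ reports support $M$ streams, with a loss of only $O(\ln\lambda)$.

### C. Variable SNR with $K<M$

Put $d=M-K$. Let $\mathcal G$ be the set of rank-$d$ orthogonal projections on $\mathbb C^M$, with the operator-norm distance. Let $m$ be its invariant probability measure, understood as outer measure where necessary. The projection $\Pi_H$ onto the null space of $H$ has law $m$ and is independent of $\|H\|$. The next lemma is proved in the Appendix.

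**Lemma 2** *(a) Every nonempty $\mathcal T\subseteq\mathcal G$ contains $\Pi_1,\dots,\Pi_M$, not necessarily distinct, whose sum $A$ satisfies $\Pi\preceq4MA$ for all $\Pi\in\mathcal T$. Moreover, $A\succeq c\,m(\mathcal T)I$.*

*(b) Let $V$ be a subspace of dimension $r\le K$, and let $0<\rho'\le\rho\le1$. The members of a ball of radius $\rho$ that satisfy $\|\Pi z\|\le2\sqrt M\rho'$ for all unit $z\in V$ can be covered by $C(\rho/\rho')^{2(K-r)d}$ balls of radius $\rho'$. A ball of radius $\rho$ has measure at most $C\rho^{2Kd}$.*

*1) The regime $\ln P=o(\ln N)$:*

**Theorem 2** *Let $K<M$, $\ln P=o(\ln N)$, and $L=\ln(P\ln N)$. With one round of feedback, the necessary and sufficient number of bits for $\Gamma\to0$ is*

$$\ln L+(q-1)\ln\ln L+\omega(1).$$

*If polling is allowed, $F\ge\tau(L)-O(1)$ is still necessary.*

**Proof -** Sufficiency follows from (10) and (4).

*Necessary Condition-* Suppose that $\Gamma\to0$. We may argue along subsequences. If $\ln P\le\ln\ln N$, then $\tau(L)=\tau(\ln\ln N)+O(1)$, and (8) gives the result. So assume $\ln P\ge\ln\ln N$, in which case $\tau(L)=\tau(\ln P)+O(1)$. We may also assume $F\le2\ln\ln P$.

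**Lemma 3** *There is a constant $p_0>0$ with the following property. Suppose that, apart from at most $q-1$ exceptional users, all cells satisfy $\pi_k\ge P^{-1/2}$, and all but $\nu$ of these satisfy $\pi_k\ge1-p_0$. Then $\delta+1\ge c\ln P/(\nu+1)$.*

**Proof -** Consider first a user with $\pi_k\ge x$. By Markov's inequality, the channels with $\varepsilon_k(H)\le2\delta$ give a set of projections of measure at least $x/2$. Choose $\Pi_1,\dots,\Pi_M$ from this set by Lemma 2(a). Apply Lemma 1(d) with $B_0=0$ and $B_i=Q\Pi_i$, and then (6) and Lemma 1(b). For a constant $c_1>0$, this gives

$$e_k(c_1xQI)\le M(3\delta+M). \tag{11}$$

Next, merge the nonexceptional users with $\pi_k\ge1-p_0$ into one user 0. It wants the tuple $W_0$ of their messages, and its channel is unconditioned. Its rate is at least $1-p_0$ times their total rate, and that total is at most $I(W_0;U)$. So the merged system has a local gap $\delta'\le\delta+p_0I(W_0;U)$.

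Apply (11) with $x=1$ and Lemma 1(b) to the merged system:

$$I(W_0;U)\le e_0(c_1QI)+M\ln\Big(1+\frac{Q_f}{c_1Q}\Big)\le C(\delta'+1).$$

Here $C$ does not depend on $p_0$. Taking $p_0\le1/(2C)$ gives $\delta'+1\le2(\delta+1)$.

For each exceptional user, choose a channel with $\varepsilon_k(H)\le\delta'$. As $(q-1)K<M$, these channels annihilate a common unit vector $z$. Use Lemma 1(c) in the merged system with $B=c_1P^{-1/2}Qzz^H$. Bound the exceptional users by (6) and the other $\nu+1$ users by (11). Since $Q\ge P$, the result is $\ln(1+c_1\sqrt P)\le C(\nu+1)(\delta'+1)$. ∎

Call a user *rare* if its first-round cell has probability less than $P^{-1/8}$. Apply (5) to the first round with $\beta=\frac1{16}\log_2P$, and use $\Pr\{b_k>\beta\}\le F/\beta$. It follows that each user is rare with probability at most $p=C\ln\ln P/\ln P$.

Let $\lambda$ be the mean number of rare users, and $\lambda'$ the mean number of active users that are not rare. Let $b'$ count all bits sent after the first round, and put $F'=\mathbb Eb'$. A user that can be both rare and silent is active with probability above $1/2$, so there are at most $2F$ such users. Therefore

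$$\lambda+\lambda'\le\mathcal N+2FP^{-1/8}\le F-F'+1. \tag{12}$$

Condition on the set of rare users, and suppose it has fewer than $q$ members. Let $\nu$ count the other users that are active or whose probability of being active exceeds $p_0$. The conditional mean of $\nu$ is at most $2\lambda'+2\lambda'/p_0$. So $\nu\le C(1+\lambda')$ with probability at least $3/4$.

For each of these $\nu$ users, consider the event that it sends at most $\frac18\log_2P$ further bits while its cell shrinks by a factor of $P^{1/4}$ or more. By the conditional form of (5), this event has probability at most $P^{-1/8+o(1)}$. Hence, with conditional probability at least $1/2$, either $b'>\frac18\log_2P$ or Lemma 3 applies with $\nu\le C(1+\lambda')$.

In both cases $\delta+b'\ge c\ln P/(1+\lambda')$. By Poisson domination and $p\lambda\to0$,

$$y:=\mathbb E\delta+F'\ge\frac{c\ln P}{1+\lambda'}\,(1+\lambda)^{q-1}e^{-\lambda}.$$

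Both $y$ and $\lambda'$ are $O(\ln\ln P)$, so this forces $\lambda\ge\frac12\ln\ln P$. Taking logarithms and using $\ln(1+\lambda')\le\lambda'$ now gives $\lambda+\lambda'\ge\tau(\ln P)-\ln y-C$. By (12),

$$F\ge\tau(\ln P)+F'-\ln(\mathbb E\delta+F')-C.$$

By (7), $\mathbb E\delta\to0$. Thus $F\ge\tau(\ln P)-C$ in general, and $F-\tau(\ln P)\to\infty$ when $F'=0$. ∎

*2) The regime $\ln P=\Omega(\ln N)$:*

**Theorem 3** *Let $K<M$ and $\ln P\ge c_0\ln N$ for a constant $c_0>0$. If $\Gamma\to0$, then*

$$F\ge(1-o(1))\,M(M-K)\log_2P.$$

*A two-round strategy achieves $\Gamma\to0$ with $F=(1+o(1))M(M-K)\log_2P$. Every one-round strategy with $\Gamma\to0$ has $F=\omega(\ln P)$.*

**Proof -** *Necessary Condition-* Passing to a subsequence, suppose that $\Gamma\to0$ and $F\le C_0\ln P$. Fix $\eta\in(0,1/10)$, and take the parameter $t$ of Section III-A to be a small positive constant.

There may be of order $\ln P$ active users. The error that we incur for each of them must therefore be much smaller than $1/\ln P$. The next lemma provides such a bound.

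**Lemma 4** *Let $t$ be small enough in terms of $\eta$, and let $0\le r\le K$. Let $\mathcal T$ be a nonempty set of projections $\Pi_H$ of channels with $\varepsilon_k(H)\le\varepsilon$. Suppose that $r=K$ or $m(\mathcal T)\ge P^{-(r+1)d(1-3\eta)}$. Then there is an $r$-dimensional subspace $V$ such that the projection $\Pi_{V^\perp}$ onto its orthogonal complement satisfies*

$$e_k(\Pi_{V^\perp})\le M\varepsilon+\frac{C\ln(1/t)}{\eta\ln P}\,(\delta+t).$$

**Proof -** If $r=K$, take $V$ to be the orthogonal complement of the null space of one of the channels, and use (6). Assume $r<K$, and put

$$s=\Big\lfloor\frac{\ln P}{2\ln(1/t)}\Big\rfloor-1,\qquad \sigma_j=\frac{t^{1-2j}}{32},\qquad u_j(\Pi)=\psi(\sigma_{j+2}\Pi)-\psi(\sigma_j\Pi).$$

Since $\sigma_{s+1}\le tQ$, telescoping and Lemma 1(b) give $\sum_{j=0}^{s-1}u_j(\Pi)\le2(\delta+Mt)$. Call $j\in\{0,\dots,s-1\}$ *good* for $\Pi$ if $u_j(\Pi)\le2(\delta+Mt)/(\eta s)$. At least $(1-\eta)s$ indices are good. By the pigeonhole principle, some $\mathcal T'\subseteq\mathcal T$ with $m(\mathcal T')\ge2^{-s}m(\mathcal T)$ has the same good indices for all its members.

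*Step 1: choosing a scale.* We claim that there are a good $j$ and members $\Pi_1,\dots,\Pi_M$ of $\mathcal T'$, lying in one ball of radius $t^j$, whose sum $A$ has at most $r$ eigenvalues below $t^{2j+2}$.

Suppose not. Cover $\mathcal T'$ successively by balls of radii $1,t,\dots,t^s$. By Lemma 2(b) with $V=\{0\}$, each ball can be replaced by $Ct^{-2Kd}$ balls of the next radius.

At a good $j$, apply Lemma 2(a) to the part of $\mathcal T'$ in the ball. The resulting $A$ has $r+1$ eigenvalues below $t^{2j+2}$. On the span of their eigenvectors, every $\Pi$ in this part has norm at most $2\sqrt Mt^{j+1}$. By Lemma 2(b), only $Ct^{-2(K-r-1)d}$ smaller balls are then needed. Consequently, for small $t$,

$$m(\mathcal T)\le(2C)^{s+1}t^{2(r+1)d(1-\eta)s}\le t^{2(r+1)d(1-2\eta)s}.$$

Since $t^{2s}\le t^{-4}/P$, this contradicts the hypothesis for large $P$.

*Step 2: adding noise at that scale.* Let $V$ be spanned by eigenvectors for the $r$ smallest eigenvalues of $A$. Put

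$$B_0=2\sigma_j\Pi_1+\tfrac t2I,\qquad B_i=t^{-2j-2}\Pi_i\quad(1\le i\le M).$$

Then $\sum_{i\ge1}B_i\succeq\Pi_{V^\perp}$. The projections are within $2t^j$ of each other, so $\Pi_i\preceq2\Pi_{i'}+8t^{2j}I$ for all $i,i'$. Hence

$$\sigma_j\Pi_i\preceq B_0\preceq4\sigma_j\Pi_i+tI.$$

Since $g=(1+t)g_0$, the right inequality shows that $B_0+B_i$ satisfies (6) for the channel that defines $\Pi_i$. Thus $e_k(B_0+B_i)\le\varepsilon$.

For $t\le1/64$ we have $\sigma_j+t^{-2j-2}\le\sigma_{j+2}$. The left inequality and Lemma 1(d) therefore give $\psi(B_0+B_i)-\psi(B_0)\le u_j(\Pi_i)$.

The displayed inequality of Lemma 1(d) now yields $e_k(\Pi_{V^\perp})\le M\varepsilon+2M(\delta+Mt)/(\eta s)$, as required. ∎

Put $w=\min(1,c_0\eta/2)$. Call a channel *strong* if $\|H\|^2>g_0/(1+w)$. The probability $p$ of this event satisfies $Np\le N^{2w}\le P^\eta$, and $p\to0$.

Given $f$, call a user *prominent* if its channel is strong with conditional probability above $1/2$. Let $\nu$ be the number of prominent users. A prominent user has $\pi_k\le2p$, so it is either active or one of the at most $2F$ users that are active with probability above $1/2$. Hence $\mathbb E\nu\le3F$.

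If user $k$ is not prominent, put $r_k=0$ and $V_k=\{0\}$. Its channels that are not strong satisfy (6) with $B=wI$, so $e_k(wI)\le2\bar\varepsilon_k$.

If user $k$ is prominent, let $r_k$ be the largest $r\in\{1,\dots,K\}$ such that

$$\pi_k<4p\,P^{-rd(1-3\eta)}, \tag{13}$$

with $r_k=0$ if there is none. The strong channels in $E_k$ with $\varepsilon_k(H)\le4\bar\varepsilon_k$ have probability at least $\pi_k/4$. As $\Pi_H$ is independent of $\|H\|$, their projections have measure at least $\pi_k/(4p)$. Lemma 4 thus supplies a subspace $V_k$ of dimension $r_k$, with $\varepsilon=4\bar\varepsilon_k$.

Suppose that $\sum_kr_k<M$. Choose a unit vector $z$ orthogonal to every $V_k$. Lemma 1(b) and (c), with $B=wzz^H$, give

$$\ln(1+w)\le(4M+1)\delta+\frac{C\nu\ln(1/t)}{\eta\ln P}(\delta+t)+\frac wQ. \tag{14}$$

By (7), $\mathbb E\delta\le2Mt$. Markov's inequality shows that $\delta\le t^{2/3}$ and $\nu\le t^{-1/3}\ln P$ outside an event of probability $O(t^{1/3})$. When these two bounds hold, (14) is false for small $t$. Therefore

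$$\Pr\Big\{\sum_kr_k\ge M\Big\}\ge1-O(t^{1/3}), \tag{15}$$

where the implied constant depends only on $M$ and $C_0$.

It remains to count bits. Let $\beta=d(1-5\eta)\log_2P$. By (5) and (13), for $1\le r\le K$,

$$\sum_k\Pr\{r_k=r,\ b_k\le r\beta\}\le4Np\,P^{-2\eta rd}(r\beta+1)^\ell=o(1). \tag{16}$$

Together, (15) and (16) give $F\ge(1-O(t^{1/3})-o(1))M\beta$. Let $N\to\infty$, then $t\to0$, and then $\eta\to0$. This proves the first claim.

With one round, the events $\{r_k\ge1\}$ are independent, and each has probability at most $2p$. By (15), their probabilities sum to at least $\frac16\ln(1/t)-O(1)$. By (16), $F\ge\beta(\frac16\ln(1/t)-O(1))$. For small $t$ this contradicts $F\le C_0\ln P$. Since $C_0$ was arbitrary, $F=\omega(\ln P)$.

*Sufficient Condition-* Users $1,\dots,M$ serve as a reserve and always send one bit. Split the other users into $M$ groups of nearly equal size.

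A user in group $i$ follows the reporting rule of Theorem 1 with $\rho=1$ and $\lambda=\ln\ln N$. The rows of its matrix $V_k$ are the coordinate vectors with indices $i,\dots,i+K-1$, taken modulo $M$. Choose $a_1\sim\ln N$ so that it reports with probability $2M\lambda/N$. This round costs $O(\ln\ln N)$ bits, and each group is silent with probability at most $1/\ln N$.

If no group is silent, the BS polls one active user from each group. Consider the user from group $i$. Let $H'$ consist of columns $i,\dots,i+K-1$ of its channel $H$, and let $u$ be the first row of $(H')^{-1}$. Since $\|H'-\Lambda\|\le1$, we have $\|u\|^2\le(1+o(1))/\ln N$.

On those $K$ columns, $uH$ equals $(1,0,\dots,0)$. Its other $d$ entries are $o(1)$. The user quantizes these entries and so describes a row $v_i$ with $\|uH-v_i\|^2\le1/(P\ln^2N)$. This takes $d\log_2(P\ln^2N)+O(1)$ bits.

The rows $v_i$ tend to the coordinate vectors, so zero-forcing gives $c_i=1-o(1)$. The statistic $uy$ estimates $v_ix$ with mean square error at most $(1+o(1))/\ln N$. By (9), the sum-rate is at least $\mathcal R^*-o(1)$.

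If some group is silent, the BS polls the reserve. Each reserve user rounds the first row $h_k$ of its channel to accuracy $P^{-1/2}$ and sends it, using $O(\ln P)$ bits on average. The BS takes a unit beam $\Phi_k$ orthogonal to the other rounded rows. Then $|h_k\Phi_k|^2$ is exponential with mean one, and the interference power is at most one. The average sum-rate is at least $M\ln P-C$.

These last frames have probability at most $M/\ln N$. They add $O(\ln\ln N/\ln N)$ to the gap and $o(\ln P)$ to $F$. ∎

*Remark 2-* The jump in Theorem 3 is caused by requiring the gap to vanish. Suppose that $\ln P=\alpha\ln N$ with $0<KM\alpha<1$. The one-bit scheme of Theorem 1 still works, with $a_1\sim(1-KM\alpha)\ln N$. It uses $O(\ln\ln N)$ bits, and its gap is at most $-M\ln(1-KM\alpha)+o(1)$. Removing this bounded loss raises the feedback from order $\ln\ln P$ to order $\ln P$.

## IV. CONCLUSION

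We have found the feedback needed for a vanishing gap to the sum-rate capacity when the SNR is fixed or growing. For fixed SNR, and for $K=M$, the threshold is $\tau(\ln\ln N)+\omega(1)$. For $K<M$, it is $\tau(\ln(P\ln N))$ up to an arbitrarily slowly growing term while $\ln P=o(\ln N)$, and $(1+o(1))M(M-K)\log_2P$ once $\ln P=\Omega(\ln N)$. Every sequence $P(N)$ has a subsequence in one of these regimes.

Two questions are not settled here. We have kept the frame-by-frame model of [1], and the converses of Theorems 2 and 3 do not cover joint coding across frames. Also, if polling is forbidden in the regime of Theorem 3, we know that $\omega(\ln P)$ bits are necessary but have not determined the exact order.

## APPENDIX

*Proof of Lemma 2(a).* Consider the unit vectors in the ranges of the members of $\mathcal T$. Among them, choose a basis $z_1,\dots,z_j$ of their span whose volume is at least half the supremum. Let $\Pi_i\in\mathcal T$ have $z_i$ in its range, and repeat a projection if $j<M$.

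By Cramer's rule, each of these unit vectors $v$ is a combination of the $z_i$ with coefficients of modulus at most 2. So for every $z$,

$$|v^Hz|^2\le4M\sum_i|z_i^Hz|^2\le4M\,z^HAz.$$

Taking $v=\Pi z/\|\Pi z\|$, when $\Pi z\ne0$, proves $\Pi\preceq4MA$.

For a unit vector $z$, the variable $\|\Pi z\|^2$ has the $\mathrm{Beta}(d,K)$ law under $m$, and this law has a bounded density. Since $\|\Pi z\|^2\le4Mz^HAz$ on $\mathcal T$, we get $m(\mathcal T)\le Cz^HAz$.

*Proof of Lemma 2(b).* The projections that annihilate $V$ form the Grassmannian $\mathcal G_V$ of $d$-planes in $V^\perp$. Its real dimension is $2(K-r)d$.

Each projection under consideration is within $C\rho'$ of $\mathcal G_V$. If $2\sqrt M\rho'<1/2$, this is seen by projecting its range onto $V^\perp$. Otherwise it holds because $\mathcal G$ has diameter one.

The nearest points in $\mathcal G_V$ lie in a ball of radius $C\rho$. By the usual volume estimate on a compact homogeneous manifold, they can be covered by $C(\rho/\rho')^{2(K-r)d}$ balls of radius $\rho'$. Enlarge these balls by a constant factor, and cover each enlarged ball in $\mathcal G$ by a bounded number of balls of radius $\rho'$. The measure bound is the same volume estimate for $\mathcal G$, whose real dimension is $2Kd$. ∎
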